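\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrel{E}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}

\title{Learning equivalence relations via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 68Q32, 03D80}

\begin{document}

\begin{abstract}
Rossegger, Slaman, and Steifer showed that explanatory learnability, behaviourally correct learnability, and being $\bSigma^0_2$ are the same property of an equivalence relation. Their proof uses Cohen forcing and a dichotomy theorem of Lecomte. We give a short proof whose only tool is one application of the Baire category theorem, and we determine the form the theorem takes on an arbitrary Polish space. We also show that its effective version is false as originally stated, and we supply the missing condition.
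\end{abstract}

\maketitle

\section{Introduction}

The task of learning an equivalence relation can be described as a game with infinitely many rounds.
\begin{quote}
An adversary chooses a point $x$ and a list of points $z_0,z_1,\dots$, at least one of which is equivalent to $x$. In round $n$ the learner inspects a finite amount of information about $x$ and the list, and names a position $h_n$.
\end{quote}
Algorithmic learning theory offers two classical criteria of success. The weaker one, \emph{behaviourally correct} (BC) learning, goes back to Feldman~\cite{feldman}.
\begin{quote}
The learner succeeds if $z_{h_n}$ is equivalent to $x$ in all but finitely many rounds.
\end{quote}
Gold's \emph{explanatory} learning~\cite{gold} also requires that the sequence $(h_n)$ be eventually constant.

Fokina, K\"otzing, and San Mauro~\cite{fks} studied such games for isomorphism of countable structures, with the list fixed in advance. The lists that can be learned were described syntactically by Bazhenov, Fokina, and San Mauro~\cite{bfs}, and by means of continuous reductions by Bazhenov, Cipriani, and San Mauro~\cite{bcs}. Rossegger, Slaman, and Steifer~\cite{rss} passed to arbitrary equivalence relations on Polish spaces and made the list part of the input. Their main theorem is the following.
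\begin{quote}
An equivalence relation is explanatory learnable if and only if it is BC-learnable if and only if it is $\bSigma^0_2$.
\end{quote}
Their proof has several parts. Explanatory learners are analysed by Cohen forcing. For BC-learners, a construction in stages shows that each class is $\bSigma^0_2$, and a second argument shows that the relation is Borel. A dichotomy of Lecomte~\cite{lecomte} then reduces the problem to five specific relations, which are shown not to be BC-learnable. Cipriani and Rossegger~\cite{cr} recently raised the question of a direct proof, and gave an argument for isomorphism relations based on back-and-forth relations. We know of no other proof of the general theorem.

In Section~\ref{sec:learnability} we go directly from a BC-learner for $E$ to a $\bSigma^0_2$ definition of $E$ (Theorem~\ref{thm:main}). On Cantor space the definition is
\[
E=R\cup R^{-1}\cup\operatorname{int}(E),
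\]
where $x\R y$ says that the learner settles on $y$ when given $x$ and some list
\[
y,\ a_1,\dots,a_k,\ x,\ x,\ x,\dots
\]
with the $a_i$ taken from a fixed countable set. No forcing or dichotomy theorem is needed, nor a separate treatment of explanatory learners, nor a preliminary proof that $E$ is Borel.

Several ingredients come from earlier work. Our use of Baire category is a form of the locking sequence argument of Blum and Blum~\cite{blum}; see also~\cite{osw}. From~\cite{rss} we take the ideas of placing $x$ late in the list to force a correct answer, of approximating $x$ from outside its class, and of treating interior points separately. The simplification comes from two observations. One countable set supplies the approximations for all classes at once, and the pairs for which approximation is impossible form an open set. Hence no exceptional classes have to be removed, which is the step that takes the definition in~\cite{rss} outside $\bSigma^0_2$.

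Two statements of~\cite{rss} need adjustment. (We refer throughout to the arXiv version.) First, the theorem is proved there for Cantor space and stated for all Polish spaces. We prove it as stated for all zero-dimensional Polish spaces. On every Polish space we prove that the two criteria coincide and imply $\bSigma^0_2$. The converse fails on the real line if the definitions are read literally, but it holds on every Polish space when the learner reads names of points (Corollary~\ref{cor:names}). Second, \cite{rss} asserts that $E$ has an $a$-computable learner exactly when $E$ is $\Sigma^0_2(a)$. In Section~\ref{sec:computable} we give a counterexample on Cantor space and prove a corrected statement. The proof of the main theorem does not depend on that section.

\section{Learnability and Borel complexity}\label{sec:learnability}

Throughout, $E$ is an equivalence relation on a nonempty Polish space $X$, and $[x]$ is the class of $x$. We make no definability assumption on $E$. A \emph{list} is an element $\vec z=(z_i)_{i\in\omega}$ of $X^\omega$. Concatenation is written as juxtaposition, and $x^\infty$ is the constant list with value $x$.

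\subsection{Uniform learnability}

The following are the uniform notions of~\cite{rss}.

\begin{definition}\label{def:learning}
A \emph{learner} is a sequence $L=(l_n)_{n\in\omega}$ of continuous maps $l_n\colon X\times X^\omega\to\omega$, where $\omega$ is discrete.
\begin{enumerate}
\item $L$ \emph{BC-learns} $E$ if, whenever some entry of $\vec z$ lies in $[x]$, we have $z_{l_n(x;\vec z)}\in[x]$ for all but finitely many $n$.
\item $L$ \emph{learns} $E$ if moreover $l_n(x;\vec z)$ is eventually constant for all such $x,\vec z$.
\end{enumerate}
We call $E$ \emph{BC-learnable}, respectively \emph{learnable}, if there is such an $L$. A \emph{false positive} is a pair $x,\vec z$ such that $l_n(x;\vec z)$ is eventually constant although no entry of $\vec z$ lies in $[x]$.
\end{definition}

Say that a subset of $X^2$ is \emph{$\bSigma^0_2$ over the clopen sets} if it has the form $\bigcup_{k\in\omega}\bigcap_{m\in\omega}C_{k,m}$ with every $C_{k,m}$ clopen in $X^2$. Such a set is $\bSigma^0_2$. If $X$ is zero-dimensional, then every closed subset of $X^2$ is a countable intersection of clopen sets, so the two notions agree.

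The easy direction of the theorem is Gold's identification by enumeration, and we prove it as in~\cite{rss}.

\begin{lemma}\label{lem:enumeration}
If $E$ is $\bSigma^0_2$ over the clopen sets, then some learner learns $E$ without false positives.
\end{lemma}

\begin{proof}
Write $E=\bigcup_k\bigcap_m C_{k,m}$ and let $(i_t,k_t)_{t\in\omega}$ be a computable enumeration of $\omega^2$. Given $x$ and $\vec z$, the learner keeps a counter $t$, initially $0$. In round $n$ it outputs $i_t$, and then increases $t$ by one unless $(x,z_{i_t})\in\bigcap_{m\le n}C_{k_t,m}$. Each output depends on finitely many clopen conditions and is therefore continuous.

If some entry of $\vec z$ lies in $[x]$, the counter stops at the least $t$ such that $(x,z_{i_t})\in\bigcap_m C_{k_t,m}$, and then $x\E z_{i_t}$. Otherwise the counter passes through every $t$, and the outputs do not converge.
\end{proof}

\subsection{Uniform BC-learnability}

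\begin{theorem}\label{thm:main}
For an equivalence relation $E$ on a Polish space $X$ the following are equivalent.
\begin{enumerate}
\item $E$ is learnable.
\item $E$ is BC-learnable.
\item $E$ is $\bSigma^0_2$ over the clopen sets.
\end{enumerate}
In particular, if $X$ is zero-dimensional, then $E$ is learnable if and only if it is BC-learnable if and only if it is $\bSigma^0_2$.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(1) is Lemma~\ref{lem:enumeration}. To prove (2)$\Rightarrow$(3), let $(l_n)$ BC-learn $E$.

From each nonempty member of a countable base of $X$ choose two inequivalent points if possible, and one point otherwise. Let $A$ be the countable set of chosen points. A basic open set that is not contained in $[x]$ has a chosen point outside $[x]$. So, for every $x$,
\begin{equation}\label{eq:dense}
\text{every open set disjoint from $A\setminus[x]$ is contained in $[x]$.}\tag{$*$}
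\end{equation}
Define
\[
x\R y\iff(\exists\sigma\in A^{<\omega})\,\exists N\,(\forall n\ge N)\ \ l_n(x;\,y\,\sigma\,x^\infty)=0.
\]
Since $A^{<\omega}$ is countable and each $l_n$ is continuous, $R$ is $\bSigma^0_2$ over the clopen sets. Also $R\subseteq E$: the list $y\,\sigma\,x^\infty$ contains $x$, so the learner is eventually correct on it, and its entry in position $0$ is $y$.

Call $x$ \emph{inner} if $[x]$ contains a clopen neighbourhood of $x$.

\begin{claim}
If $x\E y$ and $x$ is not inner, then $x\R y$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $B=A\setminus[x]$. As $[x]\ne X$, the set $B$ is nonempty by~\eqref{eq:dense}. For $\vec b\in B^\omega$, the only entry of $y\,\vec b$ in $[x]$ is the one in position $0$. Hence the sets
\[
\{\vec b\in B^\omega:(\forall n\ge N)\ l_n(x;\,y\,\vec b)=0\},\qquad N\in\omega,
\]
cover $B^\omega$. Give $B$ the discrete topology. Then $B^\omega$ is completely metrizable and these sets are closed, so by the Baire category theorem one of them has nonempty interior. That is, there are $N$ and $\sigma\in B^{<\omega}$ such that
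\[
l_n(x;\,y\,\sigma\,\vec b)=0\qquad\text{for all $n\ge N$ and all $\vec b\in B^\omega$.}
\]
For each $n\ge N$, the clopen set $\{z\in X: l_n(x;\,y\,\sigma\,z^\infty)\ne0\}$ is thus disjoint from $B$, and so is contained in $[x]$ by~\eqref{eq:dense}. Since $x$ is not inner, $x$ does not belong to this set. Therefore $x\R y$.
\end{proof}

Let $W$ be the union of all clopen subsets of $X^2$ that are contained in $E$. By second countability, $W$ is the union of countably many of them. If $x\E y$ and both points are inner, with clopen neighbourhoods $U,V\subseteq[x]$, then $(x,y)\in U\times V\subseteq W$. If $x\E y$ and one of the points is not inner, the claim gives $x\R y$ or $y\R x$. Thus
\[
E=R\cup R^{-1}\cup W,
\]
which is $\bSigma^0_2$ over the clopen sets.
\end{proof}

\begin{remark}
The two criteria also agree in the non-uniform setting of~\cite{rss}, where the list $\vec z$ is fixed. As observed there, it suffices to replace each output $i$ by the least $j$ with $z_j\E z_i$.
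\end{remark}

\subsection{Learnability from names}

One cannot replace (3) by ``$E$ is $\bSigma^0_2$'' on every Polish space. If $X=\mathbb R$, then $X\times X^\omega$ is connected, so each $l_n$ is constant. Equality on $\mathbb R$ is therefore closed but not BC-learnable: on the list $0,1,1,\dots$ the outputs would have to be eventually zero for $x=0$ and eventually nonzero for $x=1$.

The usual remedy is to present points by names; see de Brecht and Yamamoto~\cite{dby} for this viewpoint in learning theory. Every nonempty Polish space $X$ is the image of a continuous open map $\rho\colon\omega^\omega\to X$ \cite[Exercise~7.14]{kechris}. Fix such a map and put
\[
E^\rho=\{(u,v):\rho(u)\E\rho(v)\}.
\]
To learn $E$ from names is to learn $E^\rho$.

\begin{corollary}\label{cor:names}
For an equivalence relation $E$ on any Polish space, $E^\rho$ is learnable if and only if $E^\rho$ is BC-learnable if and only if $E$ is $\bSigma^0_2$.
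\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $E^\rho$ is $\bSigma^0_2$ exactly when $E$ is. This is a known property of open maps (see~\cite{saintraymond} and \cite[Section~7]{chen}), and we recall the argument.

The map $\pi=\rho\times\rho$ is a continuous open surjection and $E^\rho=\pi^{-1}(E)$. If $E$ is $\bSigma^0_2$, then so is $E^\rho$ by continuity. Conversely, let $E^\rho=\bigcup_kF_k$ with each $F_k$ closed. For $U$ in a countable base of $\omega^\omega\times\omega^\omega$, the set
\[
\pi(U)\setminus\pi(U\setminus F_k)=\{p:\emptyset\ne U\cap\pi^{-1}(p)\subseteq F_k\}
\]
is a difference of open sets, hence $\bSigma^0_2$, and it is contained in $E$. Every $p\in E$ lies in one of these countably many sets, by the Baire category theorem in the closed fibre $\pi^{-1}(p)$.
\end{proof}

\section{Computable learnability}\label{sec:computable}

From now on $X=2^\omega$, and $\cyl{p}$ is the set of sequences extending the string $p$. For $a\in2^\omega$, a learner is \emph{$a$-computable} if the map $(n,x,\vec z)\mapsto l_n(x;\vec z)$ is computable relative to $a$.

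\subsection{A counterexample}

The sets $A$ and $W$ in the proof of Theorem~\ref{thm:main} were obtained from $E$, not from the learner. Some such information is necessary, because a learner need not determine the relation it learns.

\begin{proposition}\label{prop:counterexample}
There is a computable learner that learns continuum many equivalence relations on $2^\omega$. In particular, for every $a$, some relation with a computable learner is not $\Sigma^0_2(a)$.
\end{proposition}

\begin{proof}
For $S\subseteq\omega$, let $E_S$ have the following classes: the singleton $\{0^\infty\}$, the set $\cyl{0^k1}$ for each $k\in S$, and the two sets $\cyl{0^k10}$ and $\cyl{0^k11}$ for each $k\notin S$. These relations are pairwise distinct.

Let $p_n(x)$ consist of the first $k+2$ bits of $x$ if $x\in\cyl{0^k1}$ for some $k<n$, and let $p_n(x)=0^n$ otherwise. Let $l_n(x;\vec z)$ be the least $i\le n$ that maximizes the length of the longest common initial segment of $z_i$ and $p_n(x)$. This learner is computable and does not depend on $S$. To see that it learns $E_S$, suppose that some entry of $\vec z$ is $E_S$-equivalent to $x$.

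If $x=0^\infty$, the outputs converge to the least $i$ with $z_i=0^\infty$. If $x\in\cyl{0^k1}$, then $p_n(x)$ is a fixed string $p$ for all $n>k$. The outputs then converge to the least $i\in\omega$ for which $z_i$ has the longest agreement with $p$. The class of $x$ is $\cyl{q}$ for an initial segment $q$ of $p$. Since some entry extends $q$, so does $z_i$.

The second assertion follows because there are only countably many $\Sigma^0_2(a)$ sets.
\end{proof}

\begin{remark}
This contradicts the effective theorem of \cite[Section~2.2]{rss}. The problem lies in Case~2 of its proof. Convergence is obtained there for lists drawn entirely from one cylinder, while the argument excluding false positives inserts a point that may lie outside that cylinder. Our learner, given $x\in\cyl{0^k10}$ and a list drawn from $\cyl{0^k11}$, converges to $0$ whether or not $k\in S$.
\end{remark}

\subsection{The effective characterization}

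Let $D\subseteq2^\omega$ be the set of eventually zero sequences. Through a computable enumeration of $D$ we regard $E\cap D^2$ as a relation on $\omega$. This relation is all the information a learner can be missing.

\begin{theorem}\label{thm:effective}
For an equivalence relation $E$ on $2^\omega$ and $a\in2^\omega$ the following are equivalent.
\begin{enumerate}
\item $E$ is $\Sigma^0_2(a)$.
\item An $a$-computable learner learns $E$ without false positives.
\item An $a$-computable learner learns $E$, and $E\cap D^2$ is $\Sigma^0_2(a)$.
\end{enumerate}
If every $E$-class has empty interior, these are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item An $a$-computable learner learns $E$.
\item An $a$-computable learner BC-learns $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), the sets $C_{k,m}$ in Lemma~\ref{lem:enumeration} can be chosen uniformly $a$-computable, and the learner built there is then $a$-computable. So (1) implies (2) and (3). Under (2), $x\E y$ holds exactly when $l_n(x;y^\infty)$ is eventually constant, which gives (1). The implications (3)$\Rightarrow$(4)$\Rightarrow$(5) are trivial.

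For the two remaining implications, let $(l_n)$ be $a$-computable and BC-learn $E$. Define
\[
x\to y\iff\exists i,j,N\ \exists\vec z\ \bigl(z_i=x\ \wedge\ z_j=y\ \wedge\ (\forall n\ge N)\ l_n(x;\vec z)=j\bigr).
\]
The list $\vec z$ contains $x$, so $x\to y$ implies $x\E y$. The condition in parentheses is $\Pi^0_1(a)$, uniformly in $i,j,N$. By compactness it remains so after quantifying over $\vec z\in(2^\omega)^\omega$. Hence $\to$ is $\Sigma^0_2(a)$.

(5)$\Rightarrow$(1), when all classes have empty interior. No point is inner, so the claim in the proof of Theorem~\ref{thm:main} gives $E\subseteq R$. Clearly $x\R y$ implies $x\to y$. Thus $E$ equals $\to$.

(3)$\Rightarrow$(1). We follow the case distinction of~\cite{rss} and change its last step. Assume that $(l_n)$ learns $E$, and let $x\E y$. With $D$ discrete, $D^\omega$ is covered by the closed sets
\[
\{\vec d\in D^\omega:(\forall n\ge N)\ l_n(x;\,y\,\vec d)=j\},\qquad j,N\in\omega.
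\]
By the Baire category theorem there are $j$, $N$ and $\sigma\in D^{<\omega}$ such that $l_n(x;\,y\,\sigma\,\vec d)=j$ for all $n\ge N$ and $\vec d\in D^\omega$. Lengthening $\sigma$, we may assume $|\sigma|\ge j$. Since $D$ is dense in $2^\omega$ and each $l_n$ is continuous, $l_n(x;\,y\,\sigma\,x^\infty)=j$ for all $n\ge N$. Hence $x\to y$ if $j=0$, and $x\to d$ for some $d\in D$ otherwise. The same argument applies with $x$ and $y$ interchanged. This proves the forward direction of
\[
x\E y\iff (x\to y)\ \vee\ (y\to x)\ \vee\ (\exists d,d'\in D)\,(x\to d\ \wedge\ d\E d'\ \wedge\ y\to d').
\]
The backward direction holds because $\to$ is contained in the equivalence relation $E$. By (3), the right-hand side is $\Sigma^0_2(a)$.
\end{proof}

\begin{remark}
The original effective statement is thus correct whenever all classes have empty interior, and in that case it extends to BC-learners. This covers all countable equivalence relations on $2^\omega$, as well as the relations built from jump hierarchies in \cite[Section~4.2]{rss}.
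\end{remark}

\end{document}
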